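\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{microtype}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{float}
\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\clip}{clip}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Linear-Size Spectral Sparsification by Drift and Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vaughn recently proved that a weighted graph with $n$ vertices and $m$
edges has a $(1\pm\eps)$-spectral sparsifier with $O(n/\eps^2)$ edges
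that can be found, with high probability, in worst-case time
\[
 O\!\left(n+\eps^{-3}\bigl[m\log^2 n+n\log^3 n\,(\log\log n)^4\bigr]\right).
\]
We give a shorter proof using a simpler algorithm. Every edge weight
drifts toward a random target, either zero or twice its value. A feedback
term, computed from two running sums, adjusts its speed. A one-variable
regret inequality shows that the feedback keeps the spectral error small,
whatever the targets are. A count of sign patterns shows that the
feedback cannot cancel random targets, so many weights arrive. Each step
uses a single random probe, and no gradient is ever estimated accurately.
The proof needs no barrier argument, no variance reduction, and no
preliminary sampling of the graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Laplacian $L_G$ of an undirected graph $G$ with edge weights $w$
assigns to each real function $f$ on the vertices the energy
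\[
 f^\top L_Gf=\sum_{ab\in E(G)}w_{ab}\bigl(f(a)-f(b)\bigr)^2 .
\]
Spectral sparsification asks for new weights, most of them zero, under
which all these energies are nearly the same. We give a new proof of the
following theorem of Vaughn~\cite{Vau}.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that takes $0<\eps<1$ and an undirected
graph $G$ with $n$ vertices and $m$ edges of positive real weight, and
always halts within time
\[
 O\!\left(n+\eps^{-3}\bigl[m\log^2 n+n\log^3 n\,(\log\log n)^4\bigr]\right).
\]
With high probability its output is a reweighted subgraph $\widetilde G$
that has $O(n/\eps^2)$ edges and satisfies
$(1-\eps)L_G\preceq L_{\widetilde G}\preceq(1+\eps)L_G$.
\end{theorem}

\paragraph{Reducing to a partial coloring.}
Suppose that $p$ edges remain, and multiply the weight of edge $i$ by
$1+x_i$, where $x\in[-1,1]^p$. We call $x$ a \emph{partial coloring} if a
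constant fraction of its entries are $\pm1$. Then $x$ or $-x$ deletes a
constant fraction of the edges. For a given integer $r$ up to order
$\sqrt{p/n}$, we will find a partial coloring that changes every energy
by a relative amount $O(1/r)$. Repeating this in phases, as Reis and
Rothvoss~\cite{RR20} do, leaves $O(n/\eps^2)$ edges.

\paragraph{Drift and feedback.}
Choose random targets $\sigma\in\{-1,1\}^p$ and start from $x=0$. We
measure spectral error by a convex potential. After each step we draw one
\emph{probe} $g\in\R^p$, a very noisy vector whose mean is a fixed
multiple of the gradient of the potential. Steps come in blocks of
$B=r^2$. Let $S_i$ and $Q_i$ be the sums of $g_i$ and $g_i^2$ over the
probes drawn so far in the block. The next step is
\[
 x_i\gets x_i+h(\sigma_i-z_i),\qquad z_i=\frac{S_i}{\sqrt{S_i^2+Q_i}},
\]
cut off at $\pm1$. We call $\sigma_i$ the drift and $z_i$ the feedback.
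Since $|z_i|\le1$, the feedback can slow a coordinate down but cannot
turn it around.

\paragraph{Why the error stays small.}
For every sequence of probes, the sum of $g_i(\sigma_i-z_i)$ over a block
is at most $4\sqrt{Q_i}$. By convexity, sums of this kind bound the
expected increase of the potential. The $B$ steps of a block therefore do
only as much harm as $O(\sqrt B)$ arbitrary steps, and traveling a
constant distance causes error $O(1/\sqrt B)=O(1/r)$. This part of the
proof holds for every $\sigma$.

\paragraph{Why the feedback cannot stop the drift.}
A probe is the entrywise product of two vectors from a fixed space of
dimension at most $n$. The entries of $S$ are thus quadratic polynomials
in $2Bn$ variables. If $p$ is a large multiple of $Bn$, they have so few
sign patterns that a random $\sigma$ differs from every pattern in at
least $p/3$ places. In those places the feedback does not oppose the
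drift. So in every step a third of the coordinates either advance by at
least $h$ or have already arrived. This part of the proof holds for every
sequence of probes. The first part asks for $B$ of order $\eps^{-2}$ and
the second for $p$ of order $Bn$, which explains the size $n/\eps^2$.

\paragraph{Comparison with prior work.}
Sampling by effective resistances gives $O(n\log n/\eps^2)$ edges in
nearly linear time~\cite{SS}. Batson, Spielman, and Srivastava~\cite{BSS}
removed the logarithm in polynomial time, and Lee and Sun~\cite{LS} did
so in nearly linear time. The route through partial colorings is due to
Reis and Rothvoss~\cite{RR20}. It was made deterministic by Lau, Wang,
and Zhou~\cite{LWZ}, and Jambulapati, Reis, and Tian~\cite{JRT}
implemented it in time $\widetilde O(m\eps^{-7/2})$. A recent volume
argument~\cite{RR26} gives another polynomial-time construction.

The only earlier proof of Theorem~\ref{thm:main} that we know is
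Vaughn's~\cite{Vau}. His walk follows the signs of a gradient, so he must
show both that the gradient is large and that its signs can be computed.
The first task takes a randomized two-barrier construction, McDiarmid's
inequality, and a union bound over frozen sets. The second takes a dyadic
hierarchy of paired probes, a bound on the variance of their differences,
and a concentration bound for the loss from wrong signs. A curvature
estimate links the two. Our walk faces neither task, and its analysis
consists of three short lemmas. We also dispense with his preliminary
sampling and with the auxiliary sparse graph in his normalization. We
cite the same Laplacian solver, and we add one classical tool, Warren's
bound on the number of sign patterns of polynomials~\cite{War}.

Several ingredients come from~\cite{Vau}: the random target signs, the
trace-power potential, the two-vector probe, the use of blocks in which
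the error matrix moves little, the three-term schedule of tolerances, and
normalization by an incidence matrix times a solver. Random targets go
back to Rothvoss~\cite{Rot} and Eldan and Singh~\cite{ES}. Letting a
restarted online learner choose the increments of a walk is the
online-to-nonconvex conversion of Cutkosky, Mehta, and
Orabona~\cite{CMO}, which Ahn and Cutkosky~\cite{AC} use with a
scale-free learner in each coordinate. Lemma~\ref{lem:regret} is a regret
bound of the kind known from AdaGrad and scale-free online
learning~\cite{DHS,MS,OP}. Lemma~\ref{lem:signs} adapts the count of
low-rank sign matrices by Alon, Frankl, and R\"odl~\cite{AFR}. That a
learner's output has low complexity is the principle behind the
regularity lemma of~\cite{TTV}, and Dadush, Jiang, and Reis~\cite{DJR}
obtain partial colorings by counting the iterates of mirror descent. Our
contribution is the walk above, in which regret alone controls the error
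and counting alone guarantees progress.

\section{Preliminaries}\label{sec:prelim}

We count operations on real numbers, including square roots, at unit
cost. High probability means probability at least $1-n^{-c}$ for any
prescribed constant $c$. Logarithms are natural. We may assume that $n$
exceeds a large constant, since otherwise merging parallel edges already
proves Theorem~\ref{thm:main}. The entrywise product of two vectors is
written $u\circ v$.

\paragraph{Matrix norms.}
The operator and Frobenius norms are $\|X\|$ and $\|X\|_F$. For an even
integer $\ell=2k\ge4$, the Schatten norm $\|X\|_\ell$ is the $\ell$-norm
of the singular values, so $\|X\|_\ell^\ell=\Tr X^\ell$ when $X$ is
symmetric. We use $\|XY\|_\ell\le\|X\|_\ell\|Y\|$ and H\"older's
inequality
\begin{equation}\label{eq:holder}
 \|X_1\cdots X_k\|_F\le\|X_1\|_\ell\cdots\|X_k\|_\ell .
\end{equation}

\paragraph{Random signs.}
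For $a,b\in\R^p$ and a uniform $\xi\in\{-1,1\}^p$, expanding the products
gives
\begin{equation}\label{eq:moments}
 \E\bigl[\langle a,\xi\rangle\langle b,\xi\rangle\bigr]=\langle a,b\rangle,
 \qquad
 \E\bigl[\langle a,\xi\rangle^2\langle b,\xi\rangle^2\bigr]
 \le\|a\|_2^2\|b\|_2^2+2\langle a,b\rangle^2\le3\|a\|_2^2\|b\|_2^2 .
\end{equation}

\paragraph{Sign patterns.}
Let $F_1,\ldots,F_p$ be real polynomials of degree at most $D$ in
$\nu\le p$ variables. Warren's theorem~\cite[Theorem~3]{War} states that
the vector $(\sgn F_1(y),\ldots,\sgn F_p(y))$ takes at most
\begin{equation}\label{eq:warren}
 (4eDp/\nu)^\nu
\end{equation}
values as $y$ ranges over the points of $\R^\nu$ where no $F_i$ vanishes.
With the convention $\sgn0=1$, the same bound holds over all of $\R^\nu$.
To see this, fix one point for each pattern that occurs, and add to every
$F_i$ a positive constant so small that its negative values at these
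points stay negative.

\section{Drifting to a partial coloring}\label{sec:coloring}

In this section the graph is represented by a matrix $P$ whose rows and
columns are indexed by the edges. Section~\ref{sec:graph} chooses $P$ so
that $\|P\diag(x)P\|$ bounds the relative change in every energy, up to a
constant factor.

\begin{theorem}[Partial coloring]\label{thm:partial}
Let $P$ be a symmetric $p\times p$ matrix with $\|P\|\le1$ and rank at
most $n$. Let $r$ be an integer with $1\le r\le\frac1{30}\sqrt{p/n}$, and
let $\ell=2k\ge4$ be an even integer with $2^\ell\ge n$. With probability
at least $1-2^{-\ell}-e^{-p/36}$, Algorithm~\ref{alg:walk} returns
$x\in[-1,1]^p$ with
\[
 \#\{i:|x_i|=1\}\ge p/12,\qquad \|P\diag(x)P\|\le13000/r .
\]
It uses $O(\ell^2r^3)$ products of $P$ with a vector and
$O(\ell^2r^3p)$ other operations.
\end{theorem}

\paragraph{The potential and its probes.}
Put
\[
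 H(x)=rP\diag(x)P,\qquad N(x)=\bigl(1+\Tr H(x)^\ell\bigr)^{1/\ell}.
\]
Then $N(0)=1$ and $N(x)\ge\max\{1,\|H(x)\|_\ell\}\ge\|H(x)\|$. Our
potential is $N(x)^\ell=1+\|H(x)\|_\ell^\ell$, which is convex in $x$. Its
$i$th partial derivative is $\ell r\,(PH(x)^{\ell-1}P)_{ii}$. A
\emph{probe} at $x$ is the vector
\begin{equation}\label{eq:probe}
 g=\bigl(PH(x)^{k-1}\xi\bigr)\circ\bigl(PH(x)^k\xi\bigr)
\end{equation}
for a fresh uniform $\xi\in\{-1,1\}^p$. By \eqref{eq:moments}, $\E g_i$ is
the inner product of the $i$th rows of $PH(x)^{k-1}$ and $PH(x)^k$, which
is $(PH(x)^{\ell-1}P)_{ii}$. Thus the gradient of the potential is
$\ell r\,\E g$.

\paragraph{The walk.}
In Algorithm~\ref{alg:walk}, the map $\clip$ sends each coordinate to the
nearest point of $[-1,1]$. There are $T=4\ell r^3=4/h$ steps. Each takes
$O(\ell)$ products by $P$ and $O(\ell p)$ other operations, which gives
the stated cost.

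\begin{algorithm}[htbp]
\caption{\textsc{DriftColor}$(P,r,\ell)$}\label{alg:walk}
\begin{enumerate}[leftmargin=2.4em,itemsep=2pt,topsep=3pt]
\item Pick $\sigma\in\{-1,1\}^p$ uniformly. Let $x\gets0$, $B\gets r^2$,
and $h\gets1/(\ell r^3)$.
\item Run $4\ell r$ blocks. A block sets $S\gets0$ and $Q\gets0$ in
$\R^p$ and then takes $B$ steps of the following form.
\begin{enumerate}[label=(\alph*),leftmargin=2em,itemsep=2pt,topsep=2pt]
\item Let $z_i\gets S_i/\sqrt{S_i^2+Q_i}$ for every $i$, where $0/0=0$.
\item Let $x\gets\clip\bigl(x+h(\sigma-z)\bigr)$.
\item Draw a probe $g$ at the new $x$. Let $S\gets S+g$ and
$Q\gets Q+g\circ g$.
\end{enumerate}
\item Return $x$.
\end{enumerate}
\end{algorithm}

Because $\sigma_i(\sigma_i-z_i)=1-\sigma_iz_i\in[0,2]$, coordinate $i$
moves monotonically from $0$ toward $\sigma_i$, by at most $2h$ per step.
Once it reaches $\sigma_i$ it never moves again.

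\paragraph{Many coordinates arrive.}
Both factors in \eqref{eq:probe} lie in $\im P$. Hence the next lemma
covers every value that $S$ can take, however the probes depend on
$\sigma$.

\begin{lemma}\label{lem:signs}
With probability at least $1-e^{-p/36}$ over $\sigma$, every vector
$S=\sum_{t=1}^Bu_t\circ v_t$ with $u_t,v_t\in\im P$ satisfies
$\sigma_iS_i\le0$ for at least $p/3$ indices $i$.
\end{lemma}

\begin{proof}
Write each $u_t$ and $v_t$ as a combination of $n$ fixed vectors that span
$\im P$. Then $S_1,\ldots,S_p$ are quadratic polynomials in $\nu=2r^2n$
variables, and $p/\nu\ge450$. Since $\log(8es)\le s/36$ for $s\ge450$, the
bound \eqref{eq:warren} allows at most $(8ep/\nu)^\nu\le e^{p/36}$ sign
patterns. By Hoeffding's inequality, $\sigma$ differs from a given pattern
in fewer than $p/3$ places with probability at most $e^{-p/18}$. Take a
union bound, and note that $\sgn S_i\ne\sigma_i$ implies
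$\sigma_iS_i\le0$.
\end{proof}

Assume this event, and call $i$ \emph{fast} in a step that begins with
$\sigma_iS_i\le0$. In such a step $1-\sigma_iz_i\ge1$. A coordinate that
never arrives advances by at least $h$ whenever it is fast, so it is fast
in fewer than $1/h=T/4$ steps. If $A$ coordinates arrive, then counting
the pairs of a step and a fast coordinate gives $Tp/3\le TA+Tp/4$. Thus
$A\ge p/12$.

\paragraph{The error in one block.}
Fix a block and condition on $\sigma$ and on all earlier blocks. Let
$x_0$ be its starting point and put $N_0=N(x_0)$. Let $z_t$, $x_t$, and
$g_t$ be the vectors computed in its $t$th step, and let
$Q_i=\sum_{t=1}^Bg_{t,i}^2$. We need two estimates, which are proved in
Sections~\ref{sec:regret} and~\ref{sec:size}.

\begin{lemma}\label{lem:regret}
For every $i$ and every outcome of the probes,
$\sum_{t=1}^Bg_{t,i}(x_{t,i}-x_{t-1,i})\le4h\sqrt{Q_i}$.
\end{lemma}

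\begin{lemma}\label{lem:size}
The probes of the block satisfy
$\E\sum_i\sqrt{Q_i}\le400\,rN_0^{\ell-1}$.
\end{lemma}

By convexity, $N(x_t)^\ell-N(x_{t-1})^\ell$ is at most the inner product
of $x_t-x_{t-1}$ with the gradient at the \emph{new} point $x_t$. Both
points are determined before $g_t$ is drawn, so in expectation we may
replace this gradient by $\ell rg_t$. Summing over $t$ and applying the
two lemmas, we get
\[
 \E N(x_B)^\ell-N_0^\ell
 \le\ell r\,\E\sum_{t=1}^B\langle g_t,x_t-x_{t-1}\rangle
 \le\ell r\cdot4h\cdot400\,rN_0^{\ell-1}
 =\frac{1600}{r}\,N_0^{\ell-1}.
\]
The binomial theorem now gives
\begin{equation}\label{eq:block}
 \E N(x_B)^\ell\le\Bigl(N_0+\frac{1600}{\ell r}\Bigr)^\ell .
\end{equation}

\paragraph{The error of the whole walk.}
Remove the conditioning. By \eqref{eq:block} and Minkowski's inequality,
a block increases $(\E N(x)^\ell)^{1/\ell}$ by at most $1600/(\ell r)$.
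After $4\ell r$ blocks this quantity is at most $6401$. By Markov's
inequality, the output satisfies $\|H(x)\|\le N(x)\le2\cdot6401<13000$
with probability at least $1-2^{-\ell}$. Together with the count of
arrivals, this proves Theorem~\ref{thm:partial} from
Lemmas~\ref{lem:regret} and~\ref{lem:size}.

\subsection{Bounding the regret of one coordinate}\label{sec:regret}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
Drop the index $i$. Let $S_t=\sum_{s\le t}g_s$, $Q_t=\sum_{s\le t}g_s^2$,
and $\phi_t=\sqrt{S_t^2+Q_t}$. Then $S_{t-1}=z_t\phi_{t-1}$, so
$\phi_t^2-\phi_{t-1}^2=2z_t\phi_{t-1}g_t+2g_t^2$. Also $\phi_t$ is the
length of the vector $(S_t,g_1,\ldots,g_t,0,\ldots,0)$, so
$|\phi_t-\phi_{t-1}|\le\sqrt2\,|g_t|$. Therefore
\[
 (\phi_t+\phi_{t-1})(\phi_t-\phi_{t-1}-z_tg_t)
 =2g_t^2-z_tg_t(\phi_t-\phi_{t-1})
 \le4g_t^2=4(Q_t-Q_{t-1}).
\]
Dividing by $\phi_t+\phi_{t-1}\ge\sqrt{Q_t}+\sqrt{Q_{t-1}}$ gives
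\[
 \phi_t-\phi_{t-1}-z_tg_t\le4\bigl(\sqrt{Q_t}-\sqrt{Q_{t-1}}\bigr),
\]
and if $Q_t=0$ this holds because both sides vanish. Sum over $t\le j$
and use $\sigma S_j\le\phi_j$ to obtain
\begin{equation}\label{eq:prefix}
 \sum_{t\le j}g_t(\sigma-z_t)\le4\sqrt{Q_B}\qquad(0\le j\le B).
\end{equation}
It remains to account for clipping. The coordinate takes full steps, then
at most one shortened step, and then stands still. Thus
$x_t-x_{t-1}=\theta_th(\sigma-z_t)$ with
$1\ge\theta_1\ge\cdots\ge\theta_B\ge0$. So $\sum_tg_t(x_t-x_{t-1})$ is $h$
times a convex combination of the left sides of \eqref{eq:prefix}.
\end{proof}

\subsection{Bounding the size of the probes}\label{sec:size}

The step length is chosen so that $H$ moves by only $O(1/\ell)$ in a
block. This keeps the large entries of the probes from wandering among
the coordinates.

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Write $H_t=H(x_t)$ and $\delta=4/(\ell B)$. Since
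$\|P\|_\ell\le n^{1/\ell}\le2$, we have
\[
 \|H_t-H_{t-1}\|_\ell\le r\|P\|_\ell\cdot2h\le\delta,
 \qquad\text{and hence}\qquad
 \|H_t\|_\ell\le R_t:=N_0+t\delta .
\]
Let $j\in\{k-1,k\}$. Any $j$ matrices satisfy
$\|PX_1\cdots X_j\|_F\le2\|X_1\|_\ell\cdots\|X_j\|_\ell$. This follows
from \eqref{eq:holder}, using $\|P\|_\ell\le2$ if $j=k-1$ and $\|P\|\le1$
if $j=k$. Apply it to each of the $2^j-1$ products in the expansion of
$(H_{t-1}+(H_t-H_{t-1}))^j-H_{t-1}^j$. The result is
\[
 \|PH_t^j-PH_{t-1}^j\|_F
 \le2\bigl((R_{t-1}+\delta)^j-R_{t-1}^j\bigr)=2\bigl(R_t^j-R_{t-1}^j\bigr).
\]
Write $X[i]$ for row $i$ of $X$. The length of a row never exceeds its
initial length plus the lengths of all its increments. By the triangle
inequality in $\R^p$,
\begin{equation}\label{eq:rows}
 \Bigl(\sum_i\max_{t\le B}\|(PH_t^j)[i]\|_2^2\Bigr)^{1/2}
 \le\|PH_0^j\|_F+\sum_{t=1}^B\|PH_t^j-PH_{t-1}^j\|_F\le2R_B^j .
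\end{equation}
Put $\mu_{t,i}=\|(PH_t^{k-1})[i]\|_2\,\|(PH_t^k)[i]\|_2$. Since
$N_0\ge1$, we have $R_B\le(1+4/\ell)N_0$. So on every outcome,
Cauchy--Schwarz and the two cases of \eqref{eq:rows} give
\begin{equation}\label{eq:envelope}
 \sum_i\max_{t\le B}\mu_{t,i}\le4R_B^{\ell-1}\le\Lambda:=4e^4N_0^{\ell-1}.
\end{equation}
If $\mu_{t,i}=0$ then $g_{t,i}=0$, and we omit such terms below. Another
use of Cauchy--Schwarz gives
\[
 \sum_i\sqrt{Q_i}
 \le\sum_i\Bigl(\max_t\mu_{t,i}\Bigr)^{1/2}
          \Bigl(\sum_t\frac{g_{t,i}^2}{\mu_{t,i}}\Bigr)^{1/2}
 \le\Bigl(\Lambda\sum_{t,i}\frac{g_{t,i}^2}{\mu_{t,i}}\Bigr)^{1/2}.
\]
The number $\mu_{t,i}$ is determined before $g_t$ is drawn, and by
\eqref{eq:moments} the conditional mean of $g_{t,i}^2$ is at most
$3\mu_{t,i}^2$. The last double sum therefore has mean at most
$3\,\E\sum_{t,i}\mu_{t,i}$, which is at most $3B\Lambda$ by
\eqref{eq:envelope}. By Jensen's inequality,
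$\E\sum_i\sqrt{Q_i}\le\sqrt{3B}\,\Lambda\le400\,rN_0^{\ell-1}$.
\end{proof}

\section{Repeating the partial coloring}\label{sec:phases}

A \emph{phase} applies Theorem~\ref{thm:partial} to the current graph. It
has the following guarantee, which we prove in Section~\ref{sec:graph}.
Put $q=23/24$.

\begin{lemma}\label{lem:phase}
There is an absolute constant $\kappa\ge1$ with the following property.
Given a simple graph with $n$ vertices, $p$ edges, and Laplacian $L$, and
an integer $1\le r\le\frac1{30}\sqrt{p/n}$, with high probability we can
find in time $O(r^3(p+n\log n)\log^2n)$ a reweighted subgraph with at most
$qp$ edges whose Laplacian $L'$ satisfies
\[
 (1-\kappa/r)L\preceq L'\preceq(1+\kappa/r)L .
\]
\end{lemma}

\paragraph{Choosing the parameters.}
Start from a simple graph with at most $m$ edges. Let
$\eta=\eps/(600\kappa)$ and $K=\lceil24\log(m/n)\rceil$. For
$j=0,1,\ldots$, let $p_j$ be the current number of edges. If
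$p_j\le900n/\eta^2$, output the current graph. Otherwise run a phase with
\[
 r_j=\left\lfloor\min\left\{\frac1{30}\sqrt{\frac{p_j}{n}},\
       \frac{q^{-j/4}}{\eta},\ \frac K\eta\right\}\right\rfloor .
\]
The first term makes the phase legal. The second limits the time spent on
edges, and the third limits the time spent in the solver. Suppose for the
rest of this section that all phases succeed. Then
$p_j\le q^jm\le e^{-j/24}m$, so there are at most $K$ phases.

\paragraph{Adding the errors.}
All three terms in the minimum are at least $1$, so rounding loses at most
a factor of two. The numbers $30\sqrt{n/p_j}$ grow by a factor of at least
$q^{-1/2}$ from phase to phase, and in the last phase they are still below
$\eta$. Hence
\[
 \sum_j\frac1{r_j}
 \le2\sum_j\Bigl(30\sqrt{n/p_j}+\eta q^{j/4}+\frac\eta K\Bigr)
 \le2\eta\Bigl(\frac1{1-q^{1/2}}+\frac1{1-q^{1/4}}+1\Bigr)
 \le300\eta=\frac{\eps}{2\kappa}.
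\]
The approximation factors of the phases thus multiply to
\begin{equation}\label{eq:error}
 \prod_j(1-\kappa/r_j)\ge1-\eps/2,\qquad
 \prod_j(1+\kappa/r_j)\le e^{\eps/2}\le1+\eps .
\end{equation}

\paragraph{Adding the costs.}
The second and third terms of the minimum give
$\sum_jr_j^3p_j\le\eta^{-3}m\sum_jq^{j/4}=O(\eps^{-3}m)$ and
$\sum_jr_j^3\le\eta^{-3}K^4$. Put $s=m/(n\log n)$. Then
$K=O(\log\log n+\log(1+s))$, and so $K^4=O((\log\log n)^4+s)$. The total
time of the phases is therefore
\begin{equation}\label{eq:time}
 O\bigl(\eps^{-3}(m+K^4n\log n)\log^2n\bigr)
 =O\!\left(\eps^{-3}\bigl[m\log^2n+n\log^3n\,(\log\log n)^4\bigr]\right).
\end{equation}

\section{Running a phase on a graph}\label{sec:graph}

We now prove Lemma~\ref{lem:phase}. Let $C$ be the $p\times n$ weighted
incidence matrix of the current graph. Its row for the edge $ab$ has
entries $\sqrt{w_{ab}}$ at $a$ and $-\sqrt{w_{ab}}$ at $b$. Then
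$L=C^\top C$, and multiplying the weight of each edge $i$ by $1+x_i$ adds
$C^\top\diag(x)C$ to $L$.

\paragraph{The solver.}
We use the following result of Lee, Peng, and
Spielman~\cite[Lemma~9.7]{LPS}, with the recursion parameter held constant
and the operator rescaled. It is also part of the work of Kyng et
al.~\cite[full version, Lemmas~3.3, I.3, and~I.5]{KLPSS}.

\begin{theorem}[\cite{LPS,KLPSS}]\label{thm:solver}
There is an absolute constant $0<\beta\le1$ with the following property.
Given $\zeta>0$ and the Laplacian $L$ of a graph with $n$ vertices and $p$
edges, with high probability one can construct in time
$O(p\log n+n\log^2n)$ a symmetric linear operator $W$ that can be applied
in time $O(p+n\log n)$ and satisfies
\[
 \beta(L+\zeta I)^{-1}\preceq W\preceq(L+\zeta I)^{-1}.
\]
\end{theorem}

\paragraph{Choosing the matrix.}
Take $\zeta=w_{\min}/n^2$, where $w_{\min}$ is the least edge weight.
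Every positive eigenvalue $\lambda$ of $L$ is at least $\zeta$. Indeed, a
unit eigenvector for $\lambda$ has an entry of magnitude at least
$n^{-1/2}$. It sums to zero on each component, so a path of fewer than $n$
edges leads from that entry to one of the opposite sign. By
Cauchy--Schwarz this path carries energy at least $w_{\min}/n^2$.

The matrix $C(L+\zeta I)^{-1}C^\top$ has image $\im C$, and its nonzero
eigenvalues are the numbers $\lambda/(\lambda+\zeta)\in[\frac12,1]$. If
$\Pi$ is the orthogonal projector onto $\im C$, it follows that
\begin{equation}\label{eq:P}
 P=CWC^\top\qquad\text{satisfies}\qquad\tfrac\beta2\,\Pi\preceq P\preceq\Pi .
\end{equation}
Thus $P$ is symmetric, has norm at most $1$ and rank at most $n$, and can
be applied in time $O(p+n\log n)$.

\paragraph{Proof of Lemma~\ref{lem:phase}.}
Construct $W$, and run Algorithm~\ref{alg:walk} on $P$ with a sufficiently
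large even $\ell=\Theta(\log n)$. This takes time
$O(r^3(p+n\log n)\log^2n)$. Since $p\ge900n$, the conclusion of
Theorem~\ref{thm:partial} holds with high probability. After replacing $x$
by $-x$ if necessary, at least $p/24$ entries equal $-1$. Multiplying each
weight by $1+x_i$ then leaves at most $qp$ edges. For any $f\in\R^n$,
\eqref{eq:P} lets us write $Cf=Py$ with $\|y\|_2\le(2/\beta)\|Cf\|_2$.
Therefore
\[
 |f^\top(L'-L)f|=|y^\top P\diag(x)Py|
 \le\frac{13000}{r}\cdot\frac4{\beta^2}\,f^\top Lf ,
\]
which is the claim with $\kappa=52000/\beta^2$.\qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
In time $O(n+m)$, make $G$ simple by deleting loops and moving the total
weight of each set of parallel edges to one of them. This leaves $L_G$
unchanged. Then run the phases of Section~\ref{sec:phases}. A simple graph
has fewer than $n^2$ edges, so $O(\log n)$ successful phases reach the
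stopping threshold. By Lemma~\ref{lem:phase} and a union bound, all phases
succeed with high probability. In that event the output has at most
$900n/\eta^2=O(n/\eps^2)$ edges, \eqref{eq:error} gives the spectral
guarantee, and \eqref{eq:time} bounds the time. To make the time bound
hold on every run, halt and report failure as soon as it is exceeded.\qed

\end{document}
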